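\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\DTSP}{\textup{\textsc{DTSP}}}
\newcommand{\DsTSP}{\textup{\textsc{DsTSP}}}
\newcommand{\DWRP}{\textup{\textsc{DWRP}}}
\newcommand{\Wone}{\textup{\textsf{W[1]}}}
\newcommand{\FPT}{\textup{\textsf{FPT}}}
\newcommand{\Update}{\textup{\textsc{Update}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{The Directed Traveling Salesman Problem\\ from Vertex Integrity to Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

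\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Directed Traveling Salesman Problem} (\DTSP) one looks for a cheapest closed walk through all vertices of a weighted digraph, with repetitions allowed. In the \textsc{Directed Waypoint Routing Problem} (\DWRP) only some vertices must be visited, and arcs have capacities. Bla\v{z}ej et al.\ [ISAAC 2025] solved \DWRP{} with parameter dependence $k^{O(k^6)}$, where $k$ is the vertex integrity. They conjectured that \DTSP{} is \Wone-hard parameterized by the distance to constant treedepth.

We lower the dependence on vertex integrity to $k^{O(k^2)}$. We then show that \DTSP{} can be solved in time $2^{O(2^d)}$ times a polynomial on graphs of treedepth $d$, even with capacities. This refutes the conjecture unless $\FPT=\Wone$, and the dependence on $d$ is optimal under the Exponential Time Hypothesis.

On the hardness side, we show that for every hereditary class of unbounded treedepth, \DTSP{} is \Wone-hard parameterized by the distance to that class. We also settle all entries left open in the complexity picture of Bla\v{z}ej et al.
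\end{abstract}

\section{Introduction}

The \textsc{Directed Traveling Salesman Problem} (\DTSP) takes a digraph with positive integer arc weights and a budget. It asks for a closed walk within the budget that visits each vertex at least once. Two generalizations are commonly studied with it. In \textsc{Directed Subset TSP} (\DsTSP) the walk has to visit only a given set $W$ of \emph{waypoints}. In the \textsc{Directed Waypoint Routing Problem} (\DWRP)~\cite{AFJS} each arc also has a \emph{capacity}, which limits how often it is traversed.

We are interested in exact algorithms parameterized by the structure of the underlying undirected graph. The undirected versions of these problems are fixed-parameter tractable (\FPT) with respect to treewidth~\cite{SS}. The directed ones are harder, since a walk may cross a small separator many times in an unbalanced way. Marx, Salmasi and Sidiropoulos~\cite{MSS} proved that \DTSP{} is \Wone-hard with respect to pathwidth.

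Bla\v{z}ej, Feldmann, Fioravantes, Rz\k{a}\.{z}ewski and Such\'y~\cite{BFFRS} examined more restrictive parameters. The \emph{distance to} a class $\mathcal C$ is the least number of vertices whose deletion leaves a graph in $\mathcal C$. The \emph{vertex integrity} is the least $k$ such that deleting at most $k$ vertices leaves components with at most $k$ vertices each. The main algorithm of~\cite{BFFRS} solves \DWRP{} in time
\[
k^{O(k^6)}\cdot n\log^2 n\,(\log n+\log U),
\]
where $k$ is the vertex integrity, $n$ is the number of vertices and $U$ is the largest weight. That paper also proves that \DTSP{} is \Wone-hard with respect to the distance to pathwidth~$2$, and that \DWRP{} is \Wone-hard with respect to the distance to treedepth~$86$. It conjectures that \DTSP{}, too, is hard for the distance to constant treedepth. It leaves open the feedback vertex set number, the distances to disjoint paths and to stars, and treewidth combined with maximum degree.

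\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Parameter & \DTSP & \DsTSP & \DWRP & Theorems\\
\midrule
Vertex integrity $k$ & $k^{O(k^2)}$ & $k^{O(k^2)}$ & $k^{O(k^2)}$ & \ref{thm:vi}\\
Distance $k$ to stars (treedepth $2$) & $k^{O(k^2)}$ & $k^{O(k^2)}$ & $k^{O(k^2)}$ & \ref{thm:vi}\\
Distance to treedepth $c$, fixed $c\ge3$ & \FPT & hard & hard$^*$ & \ref{thm:td}, \ref{thm:subset}\\
Treedepth $d$ & $2^{\Theta(2^d)}$ & hard & hard$^*$ & \ref{thm:td}, \ref{thm:eth}, \ref{thm:subset}\\
Distance to disjoint paths & hard & hard & hard & \ref{thm:paths}\\
Feedback vertex set number & hard & hard & hard & \ref{thm:paths}\\
Treewidth + maximum degree & hard & hard & hard & \ref{thm:paths}\\
\bottomrule
\end{tabular}
\caption{Our results. Running times omit polynomial factors, and ``hard'' means \Wone-hard with unit weights. The first row was known with $k^{O(k^6)}$, and the starred entries were known (in the third row for $c\ge86$)~\cite{BFFRS}. All other entries were open.}
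\label{tab}
\end{table}

\paragraph{Our Contribution.}
Table~\ref{tab} gives an overview. We begin with a faster algorithm for vertex integrity, which also handles the distance to stars.

\begin{theorem}\label{thm:vi}
\DWRP{} can be solved in $k^{O(k^2)}\cdot n\log n\cdot\log(nU)$ time, where $k$ is either the vertex integrity of the input graph or its distance to a disjoint union of stars.
\end{theorem}

Our main result goes from vertex integrity to treedepth when every vertex has to be visited. It refutes the conjecture above, unless $\FPT=\Wone$.

\begin{theorem}\label{thm:td}
An instance $I$ of \DTSP{} of treedepth $d$ can be solved in $2^{O(2^d)}\cdot|I|^{O(1)}$ time. More generally, \DWRP{} can be solved in $2^{O(2^d)}\cdot2^{|V\setminus W|}\cdot|I|^{O(1)}$ time.
\end{theorem}

This dependence on $d$ is optimal under the Exponential Time Hypothesis (ETH)~\cite{IPZ}. For vertex integrity our lower bound does not match Theorem~\ref{thm:vi}.

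\begin{theorem}\label{thm:eth}
Unless ETH fails, \DTSP{} with unit weights cannot be solved in time
\textup{(a)}~$2^{o(2^d)}\cdot n^{O(1)}$, where $d$ is the treedepth, or
\textup{(b)}~$2^{o(k\log k)}\cdot n^{O(1)}$, where $k$ is the vertex integrity.
\end{theorem}

Next we show that the problem is hard as soon as long paths are allowed.

\begin{theorem}\label{thm:paths}
Let $k$ be \textup{(a)}~the distance to disjoint paths, or \textup{(b)}~the pathwidth, the input being restricted to maximum degree~$3$. In both cases \DTSP{} with unit weights is \Wone-hard with respect to $k$, and it has no $f(k)\cdot n^{o(k)}$ time algorithm unless ETH fails.
\end{theorem}

Together, these results classify all distance parameters.

\begin{corollary}\label{cor:dich}
Let $\mathcal C$ be a nonempty class of graphs closed under induced subgraphs. Parameterized by the distance to $\mathcal C$, \DTSP{} is \FPT{} if $\mathcal C$ has bounded treedepth, and \Wone-hard otherwise.
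\end{corollary}

Finally, the exponential factor for non-waypoints in Theorem~\ref{thm:td} cannot be dropped unless $\FPT=\Wone$, even without capacities. By Theorem~\ref{thm:vi}, the constant~$3$ below is the smallest possible under the same assumption.

\begin{theorem}\label{thm:subset}
\DsTSP{} with unit weights is \Wone-hard with respect to the distance to treedepth~$3$.
\end{theorem}

Both algorithms rest on one exchange property. The difference of two solutions can be cut into small parts so that applying \emph{any} subset of the parts keeps the solution balanced and connected. Theorem~\ref{thm:vi} follows by local search. For treedepth, the same local search would lose a factor $d$ in the exponent. We avoid this loss by recursively maintaining optimal partial solutions while the instance changes by one unit at a time.

\paragraph{Further Related Work.}
The closest precedent for our exchange property is due to Gutin, Jones and Wahlstr\"om~\cite{GJW}. For the \textsc{Mixed Chinese Postman Problem} on graphs of treedepth $d$, they cut an improvement into balanced parts with at most $2^{2^d}$ arcs and apply local search. Our induction follows theirs. A postman traverses every edge, however, so connectivity is not an issue there. Similar inductions bound the Graver bases of integer programs of small dual treedepth~\cite{EHKKLO,KPW}. We take from that area the use of the Steinitz lemma~\cite{EW} and the idea of keeping dynamic programming tables in a balanced tree~\cite{EHKKLO}. Bojikian et al.~\cite{BFGHS} recently expressed connectivity by such a program, to show that \textsc{Bounded Degree MST} is \FPT{} with respect to treedepth. Mannens et al.~\cite{MNSS} studied the related \textsc{Connected Flow} problem under treewidth and vertex cover.

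Our reductions for \DTSP{} use an all-or-nothing gadget, as does~\cite{MSS}; the new point is that the gadget is a path. The doubling chains are adapted from Knop, Pilipczuk and Wrochna~\cite{KPW}. Forcing traversals by parallel waypoints, and making revisits expensive by long directed paths, are devices from~\cite{BFFRS}.

\section{Notation, Preliminaries, and Basic Observations}

See~\cite{Cygan} for background on parameterized complexity. An \emph{elimination tree} of a connected graph is a rooted tree on its vertex set in which the ends of every edge are an ancestor and a descendant. Its \emph{depth} is the largest number of vertices on a root-to-leaf path. The \emph{treedepth} is the least possible depth, maximized over the components. A graph of treedepth $d$ has no path on $2^d$ vertices, and an optimal elimination tree can be found in $2^{O(d^2)}n$ time~\cite{RRSS}. Logarithms are binary, and in Theorem~\ref{thm:vi} arithmetic operations have unit cost.

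\paragraph{Variants of the Problem.}
An instance of \DWRP{} consists of a digraph $G=(V,E)$ without loops or parallel arcs, a set $W\subseteq V$ with $|W|\ge2$, weights $\omega\colon E\to\{1,\dots,U\}$, capacities $\kappa\colon E\to\N\cup\{\infty\}$, and a budget. The question is whether some closed walk within the budget visits all of $W$ and uses each arc $e$ at most $\kappa(e)$ times. \DsTSP{} is the case $\kappa\equiv\infty$, and \DTSP{} in addition has $W=V$. Our algorithms compute the minimum weight of such a walk.

\paragraph{Solutions as Vectors.}
Let $x$ be an integer vector indexed by a set of arcs. We write $\norm{x}$ for its $\ell_1$-norm, $\supp x$ for its support, and $\omega(x)=\sum_e\omega(e)x(e)$. The \emph{imbalance} $\partial x(v)$ is the sum of $x$ over the arcs leaving $v$ minus the sum over the arcs entering $v$. If it is zero, $x$ is \emph{balanced} at $v$. We say that $x$ \emph{joins} two vertices if they are connected in $\supp x$ when directions are ignored. In Sections~\ref{sec:split}--\ref{sec:td}, paths always ignore directions.

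Fix a waypoint $r$. A \emph{solution} is a vector $x\in\N^E$ with $x\le\kappa$ that is balanced everywhere and joins every waypoint to $r$. Every feasible walk gives a solution of the same weight. Conversely, an Euler tour of the component of $r$ in a solution $x$ is a feasible walk of weight at most $\omega(x)$. It therefore suffices to find a solution of minimum weight.

\begin{lemma}\label{lem:prune}
Given a solution $x$, one can find in $O(|E|+\norm{x})$ time a solution $x'\le x$ that is a sum of fewer than $n$ directed cycles.
\end{lemma}
\begin{proof}
Decompose $x$ into directed cycles and take a spanning tree of the component of $r$. For each arc of the tree, mark one cycle that contains it. Let $x'$ be the sum of the marked cycles.
\end{proof}

Weights are positive, so every optimal solution is such a sum. Hence we may assume $\kappa\le n$, and the optimum, if it exists, is less than $P:=n^2U$. Both algorithms add \emph{penalty arcs}, possibly parallel to existing arcs, with infinite capacity and weight at least $P$. The original instance has a solution if and only if the new optimum is less than $P$, and then the two optima agree.

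\begin{lemma}\label{lem:steinitz}
A zero-sum sequence of vectors in $\Z^a$ with entries of absolute value at most $\Delta$ can be partitioned into zero-sum subsequences with at most $(2a\Delta+1)^a$ terms each.
\end{lemma}
\begin{proof}
By the Steinitz lemma~\cite{GS}, the terms can be ordered so that all partial sums have $\ell_\infty$-norm at most $a\Delta$. If there are more than $(2a\Delta+1)^a$ terms, two nonempty prefixes have the same sum. The terms between them form a nonempty proper zero-sum subsequence. Apply induction to it and to its complement.
\end{proof}

\section{Splitting the Difference of Two Solutions}\label{sec:split}

For $D\subseteq V\setminus\{r\}$, let $E(D)$ be the set of arcs with at least one end in $D$. A \emph{partial solution on $D$} is a vector $x\in\N^{E(D)}$ that is balanced on $D$ and joins every waypoint of $D$ to some vertex outside $D$. Its restriction to $E(D')$, for $D'\subseteq D$, is a partial solution on $D'$. The solutions are exactly the partial solutions on $V\setminus\{r\}$ that respect the capacities.

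\begin{definition}
Let $x,y$ be partial solutions on $D$. A \emph{decomposition} of $y-x$ is a finite family $(g_i)_{i\in I}$ of integer vectors, called \emph{parts}, that sum to $y-x$ and in which every nonzero entry $g_i(e)$ has the sign of $y(e)-x(e)$. Its \emph{size} is $\max_i\norm{g_i}$. For $J\subseteq I$ put $x[J]=x+\sum_{i\in J}g_i$.

The decomposition is a \emph{splitting} if every $x[J]$ is a partial solution on $D$. The set $D$ is \emph{$\gamma$-splittable} if every pair of partial solutions on $D$ has a splitting of size at most $\gamma$.
\end{definition}

Each $x[J]$ lies coordinatewise between $x$ and $y$, so it respects any capacities that both of them respect. The roles of $x$ and $y$ are symmetric, as we may negate all parts. \emph{Merging} some parts means replacing them by their sum. It only shrinks the collection of vectors $x[J]$, so a property shared by all these vectors survives later merges. We preserve connectivity by the following merge, which we call \emph{tying $X$ to $Y$}.

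\begin{lemma}\label{lem:tie}
Consider a decomposition of $y-x$ and sets $X\subseteq\supp x$ and $Y\subseteq\supp y$. One can merge at most $|X|+|Y|$ parts, each nonzero on some arc of $X\cup Y$, into a part $g_0$ (possibly zero) such that $X\subseteq\supp x[J]$ whenever $0\notin J$, and $Y\subseteq\supp x[J]$ whenever $0\in J$.
\end{lemma}
\begin{proof}
An arc on which both $x$ and $y$ are positive lies in every $\supp x[J]$. For each $e\in X$ with $y(e)=0$, choose a part that is negative on $e$. For each $e\in Y$ with $x(e)=0$, choose a part that is positive on $e$. Merge the chosen parts. An arc of the first kind has $x[J](e)\ge-g_0(e)>0$ if $0\notin J$. An arc of the second kind has $x[J](e)\ge g_0(e)>0$ if $0\in J$.
\end{proof}

\begin{lemma}\label{lem:small}
If $|D|\le k$, then $D$ is $2k(k+1)$-splittable.
\end{lemma}
\begin{proof}
Identify all vertices outside $D$ into a single vertex $o$. After reversing the arcs on which it is negative, $y-x$ is a nonnegative circulation on at most $k+1$ vertices. Cutting it into directed cycles gives a decomposition of size at most $k+1$ whose parts are balanced on $D$. Let $X$ and $Y$ be spanning trees of the component of $o$ in $\supp x$ and in $\supp y$. Each has at most $k$ arcs and reaches all waypoints of $D$. Tie $X$ to $Y$.
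\end{proof}

The next lemma adds a separator made of waypoints.

\begin{lemma}\label{lem:level}
Let $D$ be the disjoint union of $B,D_1,\dots,D_q$, where $B\subseteq W$, $|B|=\beta\ge1$, and no arc runs between two different sets $D_j$. Suppose that each $D_j$ is $\gamma$-splittable, where $\gamma\ge1$, and that every path in $G[D]$ has at most $L$ vertices. Then $D$ is $2\beta L\gamma(2\beta\gamma+1)^\beta$-splittable.
\end{lemma}
\begin{proof}
Let $x,y$ be partial solutions on $D$. The sets $E(D_j)$ are pairwise disjoint. Take a splitting of size at most $\gamma$ on each $D_j$, and cut $y-x$ into signed unit vectors on the remaining arcs of $E(D)$. In the resulting decomposition, every $x[J]$ restricts to a partial solution on every $D_j$.

The imbalances of the parts on $B$ sum to zero and have entries of absolute value at most $\gamma$. By Lemma~\ref{lem:steinitz}, we can merge the parts in groups of at most $(2\beta\gamma+1)^\beta$ so that all parts become balanced on $B$, and hence on $D$.

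Since $B\subseteq W$, each vertex of $B$ is joined to $V\setminus D$ by a path in $\supp x$ with at most $L$ arcs. Let $X$ be the union of these $\beta$ paths, define $Y$ likewise for $y$, and tie $X$ to $Y$. The size is now as claimed, and every $x[J]$ joins every vertex of $B$ to $V\setminus D$. It also joins each waypoint of $D_j$ to a vertex outside $D_j$. The first such vertex on the path lies in $B$ or outside $D$. Thus $x[J]$ is a partial solution on $D$.
\end{proof}

\begin{corollary}\label{cor:tdsplit}
Suppose that $W=V$ and that $G$ has an elimination tree with root $r$. Let $D$ consist of a vertex $v\ne r$ and its descendants, and let this subtree have depth at most $h$. Then $D$ is $\gamma_h$-splittable, where $\gamma_h=2^{5\cdot2^h-h-5}$.
\end{corollary}
\begin{proof}
Use induction on $h$ and apply Lemma~\ref{lem:level} with $B=\{v\}$, $L=2^h$ and $\gamma=\gamma_{h-1}$. For $h=1$ there are no sets $D_j$, and $\gamma_0=1$. The resulting size is at most $2^{h+1}\gamma_{h-1}(2\gamma_{h-1}+1)\le2^{h+3}\gamma_{h-1}^2=\gamma_h$.
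\end{proof}

The center of a star need not be a waypoint, so stars require a separate argument.

\begin{lemma}\label{lem:star}
If the underlying graph of $G[D]$ is a star, then $D$ is $528$-splittable.
\end{lemma}
\begin{proof}
Let $c$ be the center. In a vector $z$, call a leaf \emph{anchored} if $\supp z$ has an arc between it and $V\setminus D$. Call $c$ \emph{linked} if $z$ joins it to $V\setminus D$; this happens along a path with at most two arcs.

Let $x,y$ be partial solutions on $D$. For each leaf $\ell$, cut $y-x$ on the arcs at $\ell$ into parts of norm~$2$ that are balanced at $\ell$. Cut $y-x$ into signed unit vectors on the arcs between $c$ and $V\setminus D$. We will merge these into parts of norm at most $16$ so that every $x[J]$ joins all waypoints of $D$ to $V\setminus D$. Lemma~\ref{lem:steinitz} then makes the parts balanced at $c$, at the price of a factor $33$.

\step{Case 1: $c$ is linked in both of $x,y$ or in neither.}
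For each waypoint leaf, tie an arc of $x$ at that leaf to an arc of $y$ at that leaf, choosing arcs with an end outside $D$ whenever possible. The parts now have norm at most~$4$. If $c$ is linked in neither vector, then $c\notin W$ and all chosen arcs have an end outside $D$, so we are done. Otherwise, tie a path that links $c$ in $x$ to a path that links $c$ in $y$. In every $x[J]$ the center is then linked, and each waypoint leaf is anchored or adjacent to $c$.

\step{Case 2: $c$ is linked in exactly one of $x,y$, say in $y$.}
Then $c\notin W$, and every waypoint leaf is anchored in $x$. Let $\ell_1,\dots,\ell_s$ be the waypoint leaves that are not anchored in $y$. At $\ell_i$, the vector $x$ uses only arcs to and from $V\setminus D$, while $y$ uses only arcs to and from $c$. Both enter and leave $\ell_i$. So we may choose the initial parts at $\ell_i$ to include
\begin{itemize}
\item a part $\alpha_i$ that removes one unit from an arc entering $\ell_i$ from $V\setminus D$ and adds one unit to $(c,\ell_i)$, and
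\item a part $\beta_i$ that removes one unit from an arc leaving $\ell_i$ to $V\setminus D$ and adds one unit to $(\ell_i,c)$.
\end{itemize}
For each of the other waypoint leaves, tie an anchoring arc of $x$ to an anchoring arc of $y$. Then tie the empty set to a path that links $c$ in $y$. This gives a part $g_0$ of norm at most~$8$. The path avoids $\ell_1,\dots,\ell_s$, so $g_0$ absorbs no $\alpha_i$ or $\beta_i$. Finally, if $s\ge1$, merge $\beta_i$ with $\alpha_{i+1}$ for $i<s$, and merge $\beta_s$ with $g_0$.

Suppose that $\ell_i$ is not anchored in $x[J]$. Then both $\alpha_i$ and $\beta_i$ have been applied, and $\ell_i$ is adjacent to $c$. Let $j\ge i$ be largest such that $\beta_i,\dots,\beta_j$ have all been applied. If $j=s$, then $g_0$ has been applied and $c$ is linked. If $j<s$, then $\alpha_{j+1}$ has been applied and $\beta_{j+1}$ has not, so $c$ is linked through $\ell_{j+1}$. In both cases $\ell_i$ is joined to $V\setminus D$.
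\end{proof}

\section{A Faster Algorithm for \DWRP{} Parameterized by Vertex Integrity}\label{sec:vi}

In this section we prove Theorem~\ref{thm:vi}.

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
Assume $k\ge2$. We first find a set $M$ of at most $k$ vertices such that every component of $G-M$ has at most $k$ vertices or is a star. For vertex integrity this takes $k^{O(k)}n$ time~\cite{DDH}. For stars it suffices to branch on triangles and four-vertex paths. Note that $|E|=O(kn)$.

\step{Preprocessing.}
Add $r$ and one more waypoint to $M$. Guess which non-waypoints of $M$ an optimal walk visits, make them waypoints, and delete the other non-waypoints of $M$. There are at most $2^k$ guesses. None of them lowers the optimum, and one preserves it. So we may assume $M\subseteq W$.

For every $v\ne r$ add penalty arcs $(r,v)$ and $(v,r)$ of weight $P$. Using each of them once gives an initial solution of weight less than $2nP$.

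Every path of $G$ has at most $L=O(k^2)$ vertices. By Lemmas~\ref{lem:small} and~\ref{lem:star}, each component of $G-M$ is $O(k^2)$-splittable. Lemma~\ref{lem:level} with $B=M\setminus\{r\}$ shows that $V\setminus\{r\}$ is $\Gamma$-splittable for some $\Gamma=k^{O(k)}$.

\step{Local Search.}
A \emph{step} replaces the current solution $x$ by a cheapest solution $z$ with $\norm{z-x}\le\Gamma$. Let $y$ be an optimal solution, so $\norm y\le nL$ by Lemma~\ref{lem:prune}. A splitting of $y-x$ of size at most $\Gamma$ has at most $\norm x+nL$ nonzero parts. Adding any one of them to $x$ gives a solution, and their weights sum to $\omega(y)-\omega(x)$. Hence
\[
\omega(z)-\omega(y)\le\Bigl(1-\frac1{\norm x+nL}\Bigr)\bigl(\omega(x)-\omega(y)\bigr).
\]
A \emph{phase} applies Lemma~\ref{lem:prune} and then performs $n$ steps. During these steps $\norm x\le n(L+\Gamma)$, so the phase multiplies the gap $\omega(x)-\omega(y)$ by at most $\exp(-1/(2L+\Gamma))$. The gap is an integer, so it is zero after $O((L+\Gamma)\log(nU))$ phases. It remains to perform a phase in $k^{O(k^2)}n\log n$ time.

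\step{The Tables.}
Order the arcs so that the arcs incident with any one component of $G-M$ are consecutive. Within a star, also keep the arcs at each leaf consecutive. For an interval $F$ of this order, let $S(F)$ consist of $r$ and the vertices that are incident both with an arc in $F$ and with an arc outside $F$. The two ends of $F$ cut at most two components, and within stars at most two leaves. Thus $|S(F)|=O(k)$.

A \emph{candidate} for $F$ is a vector $z\in\N^F$ that respects the capacities and satisfies $\norm{z-x|_F}\le\Gamma$. In addition, every vertex outside $S(F)$ that is incident with $F$ must be balanced in $z$ and, if it is a waypoint, joined by $z$ to $S(F)$. The \emph{signature} of $z$ records
\begin{itemize}
\item the number $\norm{z-x|_F}$ and the values of $\partial(z-x|_F)$ on $S(F)$,
\item the partition of $S(F)$ into classes of vertices joined by $z$, and
\item which of these classes contain, or are joined to, a waypoint.
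\end{itemize}
There are $(k\Gamma)^{O(k)}=k^{O(k^2)}$ signatures.

Build a balanced binary tree whose leaves are the arcs in the chosen order. At each node, with interval $F$, store for every signature the least weight of a candidate, together with pointers to the entries of the children that produce it. The table of a leaf is computed directly. Suppose $F$ has halves $F_1$ and $F_2$. The candidates for $F$ restrict to candidates for $F_1$ and $F_2$, so we try all pairs of entries. We add the norms and the imbalances and take the join of the partitions on $S(F_1)\cup S(F_2)\supseteq S(F)$. We reject the pair if the norm exceeds $\Gamma$, if a vertex outside $S(F)$ is unbalanced, or if a class joined to a waypoint misses $S(F)$. This takes $k^{O(k^2)}$ time per node.

At the root we have $S(E)=\{r\}$, and the candidates are exactly the solutions within distance $\Gamma$ of $x$. To perform a step, take the best entry at the root and follow its pointers, entering only entries of nonzero norm. This finds the at most $\Gamma$ arcs that change. Only the $O(\Gamma\log n)$ tables above these arcs have to be recomputed. We rebuild the tree at the start of each phase, so a phase takes $k^{O(k^2)}n\log n$ time.
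\end{proof}

\section{\DTSP{} is \FPT{} Parameterized by Treedepth}\label{sec:td}

In this section we prove Theorem~\ref{thm:td}. After guessing which non-waypoints are visited and deleting the others, we may assume that $W=V$. We may also assume that $G$ is connected, since otherwise there is no solution.

Fix an elimination tree of depth at most $d$, and let $r$ be its root. For $v\ne r$, let $A_v$ be the set of proper ancestors of $v$, and let $D_v$ consist of $v$ and its descendants. All arcs of $E(D_v)$ have their ends in $D_v\cup A_v$. For every $u\in A_v$, add penalty arcs $(u,v)$ and $(v,u)$. Their weight is $P$ if $u=r$ and $2P$ otherwise. The tree remains an elimination tree. We will vary the capacities of the original arcs, so from now on $\kappa$ and $\kappa'$ denote arbitrary capacity functions that are infinite on the penalty arcs.

\paragraph{Types.}
A \emph{type} at $v$ is a pair $\tau=(\delta,\pi)$, where $\delta\in\Z^{A_v}$ has sum zero and $\pi$ is a partition of $A_v$. A partial solution $x$ on $D_v$ \emph{has type} $\tau$ if $\partial x=\delta$ on $A_v$ and $x$ joins any two vertices in the same class of $\pi$. In the \emph{own type} of $x$, the partition records exactly which vertices of $A_v$ are joined by $x$.

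Every type $(\delta,\pi)$ is realized by penalty arcs alone, with weight $O(P(n+\norm\delta))$. Indeed, use $2$-cycles between $v$ and each vertex of $A_v$, and between $r$ and each vertex of $D_v$, and route $\delta$ through $v$.

Call $x$ \emph{$(\kappa,\tau)$-optimal} if it has minimum weight among the partial solutions of type $\tau$ that respect $\kappa$. Call it \emph{$\kappa$-optimal} if this holds for its own type. A $(\kappa,\tau)$-optimal vector $x$ is $\kappa$-optimal, because every vector that has the own type of $x$ also has type $\tau$.

\begin{lemma}\label{lem:paste}
If $x$ is $\kappa$-optimal on $D_v$ and $c$ is a child of $v$, then the restriction $x^c$ of $x$ to $E(D_c)$ is $\kappa$-optimal on $D_c$.
\end{lemma}
\begin{proof}
Replace $x^c$ by any partial solution on $D_c$ that respects $\kappa$ and has the own type of $x^c$. All imbalances are preserved, and vertices of $A_c=A_v\cup\{v\}$ that were joined remain joined. In particular, the waypoint $v$ is still joined to $A_v$. Every other vertex of $D_v$ is joined to $A_v\cup\{v\}$. So the result is a partial solution on $D_v$ that has the own type of $x$, and it cannot be cheaper than $x$.
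\end{proof}

The next lemma says that a unit change of the requirements moves an optimum only a bounded distance. For $v\ne r$, put $a=|A_v|$ and $h=d-a$, and define
\[
\Delta_v=(2a2^h+1)\gamma_h+2,\qquad R_v=\Delta_v(2a\Delta_v+1)^a .
\]

\begin{lemma}\label{lem:sens}
Let $x$ be $\kappa$-optimal on $D_v$, with own type $(\delta,\pi)$. Let $\kappa'$ be equal to $\kappa$ or arise from it by raising one capacity by one. Let $\tau'=(\delta',\pi')$ be a type with $\norm{\delta'-\delta}\le2$. Then some $(\kappa',\tau')$-optimal $y$ satisfies $\norm{y-x}\le R_v$.
\end{lemma}
\begin{proof}
Choose a $(\kappa',\tau')$-optimal $y$ closest to $x$. By Corollary~\ref{cor:tdsplit}, $y-x$ has a splitting of size at most $\gamma_h$, and we discard its zero parts.

A path with both ends in $A_v$ and interior in $D_v$ has at most $2^h$ arcs. Fewer than $a$ such paths in $\supp x$ suffice to connect each class of $\pi$. Let $X$ be their union, and define $Y\subseteq\supp y$ likewise for $\pi'$. Tie $X$ to $Y$, obtaining a part $g_0$. If $y(e)>\kappa(e)$ for the raised arc $e$, also merge into $g_0$ a part that is positive on $e$, unless $g_0(e)>0$ already. Then $\norm{g_0}\le\Delta_v-2$.

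We claim that no nonempty set of parts other than $g_0$ has a sum $g$ that is balanced on $A_v$. Suppose otherwise. The partial solution $x+g$ omits $g_0$. Thus its support contains $X$, so it has type $(\delta,\pi)$, and it respects $\kappa$. Since $x$ is $\kappa$-optimal, $\omega(g)\ge0$. The partial solution $y-g$ includes $g_0$. Thus its support contains $Y$, so it has type $\tau'$, and it respects $\kappa'$. It weighs no more than $y$ and is closer to $x$, a contradiction.

Now consider, on $A_v$, the vectors $\partial g_i$ for $i\ne0$ and the vector $\partial g_0-(\delta'-\delta)$. They sum to zero, and their entries have absolute value at most $\Delta_v$. By the claim, the partition given by Lemma~\ref{lem:steinitz} has only one class. Hence there are at most $(2a\Delta_v+1)^a$ parts, each of norm at most $\Delta_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
We describe a procedure $\Update(v,x,\kappa,\kappa',\tau')$. Its arguments satisfy the assumptions of Lemma~\ref{lem:sens}, and it returns a $(\kappa',\tau')$-optimal partial solution on $D_v$.

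\step{Exploring the Children.}
Let $c$ be a child of $v$, and let $\delta_c$ be the imbalance of $x^c$ on $A_c$. Let $\mathcal T_c$ be the set of types $(\delta'',\pi'')$ at $c$ with $\norm{\delta''-\delta_c}\le2R_v$. We compute a $(\kappa',\tau'')$-optimal partial solution for every $\tau''\in\mathcal T_c$, in order of increasing $\norm{\delta''-\delta_c}$, with one recursive call each.

If $\delta''=\delta_c$, we call $\Update(c,x^c,\kappa,\kappa',\tau'')$, which is allowed by Lemma~\ref{lem:paste}. Otherwise $\delta''-\delta_c$ has a positive and a negative entry. Moving both one unit towards zero gives an imbalance that has already been treated. We take a $\kappa'$-optimal vector $z$ computed for that imbalance and call $\Update(c,z,\kappa',\kappa',\tau'')$.

\step{Combining the Children.}
We now choose a type in $\mathcal T_c$ for every child $c$. We also choose a multiplicity for every arc $e$ between $v$ and $A_v$, which must respect $\kappa'$ and differ from $x(e)$ by at most $R_v$. The cheapest suitable choice is found by dynamic programming over the children and these arcs, in any fixed order. A state has two components:
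\begin{itemize}
\item the change of imbalance on $A_v\cup\{v\}$, relative to $x$, caused by the choices so far; we keep only states in which it has norm at most $2R_v$;
\item the join of the partitions of $A_v\cup\{v\}$ chosen so far, where an arc of positive multiplicity contributes the partition that unites its two ends.
\end{itemize}
A final state is accepted if $v$ is balanced, the imbalance on $A_v$ is $\delta'$, the class of $v$ meets $A_v$, and each class of $\pi'$ lies within one class of the state. We return the vector assembled from a cheapest accepted choice.

Every accepted choice gives a partial solution of type $\tau'$ that respects $\kappa'$. Conversely, let $y$ be given by Lemma~\ref{lem:sens}. Choose the own types of its restrictions $y^c$, and its multiplicities on the remaining arcs. Every restriction $g$ of $y-x$ satisfies $\norm{\partial g}\le2\norm g\le2R_v$. So this choice is available, none of its states is discarded, and it is accepted. Its weight is at most $\omega(y)$. This proves that \Update{} is correct.

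\step{Running Time.}
Let $a=|A_v|$. The size of $\mathcal T_c$ and the number of states are both at most
\[
N_a=(4R_v+1)^{a+1}(a+1)^{a+1},
\]
a number that depends only on $a$ and $d$. Since $\log\gamma_h\le5\cdot2^h$, we have
\[
\log N_a=O\bigl(a^2(2^{d-a}+\log(a+1))\bigr),
\]
and therefore
\[
\sum_{a=1}^{d-1}\log N_a=O\Bigl(2^d\sum_{a\ge1}a^22^{-a}+d^3\log d\Bigr)=O(2^d).
\]
A call at $v$ makes at most $N_a$ calls at each child and performs $N_a^2\,n^{O(1)}$ further operations. Thus one call at a child of $r$ causes at most $\prod_aN_a=2^{O(2^d)}$ calls at any given vertex, and it takes $2^{O(2^d)}n^{O(1)}$ operations in total. An optimal partial solution weighs no more than the one made of penalty arcs, so all numbers involved have $2^{O(d)}\log(nU)$ bits.

\step{The Algorithm.}
Start with capacity zero on all original arcs. A penalty arc weighs $P$ times the number of its ends other than $r$, and every vertex must be entered and left. Hence the vector that uses the penalty arcs $(r,v)$ and $(v,r)$ once, for each $v\ne r$, is an optimal solution.

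At a child $c$ of $r$ there is only one type. A solution is optimal if and only if its restrictions to the sets $E(D_c)$, for the children $c$ of $r$, are optimal. Raise the capacities to their input values one unit at a time. After each of these at most $n|E|$ changes, call \Update{} at every child of $r$. At the end we hold an optimal solution.
\end{proof}

\section{Lower Bounds for \DTSP}\label{sec:lower}

In this section we prove Theorems~\ref{thm:eth} and~\ref{thm:paths} and Corollary~\ref{cor:dich}. All of them use one construction.

A \emph{program} consists of a matrix $A=(a_{ij})\in\N^{m\times p}$ with no zero column, a vector $\rho$ of $m$ positive integers, and an integer $0\le t<p$. It is \emph{feasible} if $A\xi=\rho$ for some $\xi\in\{0,1\}^p$ with exactly $t$ ones.

\paragraph{The Construction.}
Given a program, put $\rho_0=p-t$ and build a digraph $G$ with unit weights. It has $m+2$ \emph{hubs} $s,h_0,h_1,\dots,h_m$. For $i=0,\dots,m$ it has $\rho_i$ \emph{feeders} $f$, each with the arcs $(s,f)$ and $(f,h_i)$.

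For column $j$, let $L_j=\sum_ia_{ij}$. Create $L_j$ \emph{blocks} with vertices $u_q,v_q,w_q$, for $q=1,\dots,L_j$. Give block $q$ a label $i(q)\in\{1,\dots,m\}$ so that exactly $a_{ij}$ blocks have label $i$. Add the arcs
\[
u_q\rightleftarrows v_q\rightleftarrows w_q,\qquad h_{i(q)}\to w_q,\qquad u_q\to s\qquad(1\le q\le L_j),
\]
\[
h_0\to u_1,\qquad w_q\to u_{q+1}\quad(1\le q<L_j),\qquad w_{L_j}\to s .
\]
Deleting the hubs leaves the isolated feeders and one path on $3L_j$ vertices for each column $j$. Let $F$ be the number of feeders and $Q$ the number of non-hub vertices.

\begin{lemma}\label{lem:gadget}
The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The program is feasible.
\item[\textup{(ii)}] $G$ has a closed walk of length at most $Q+2F$ that visits every vertex.
\item[\textup{(iii)}] $G$ has a closed walk that visits every vertex, and every non-hub vertex exactly once.
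\end{enumerate}
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). For a column with $\xi_j=0$, take the single path $h_0,u_1,v_1,w_1,u_2,\dots,w_{L_j},s$. For a column with $\xi_j=1$, take the $L_j$ paths $h_{i(q)},w_q,v_q,u_q,s$. Exactly $\rho_i$ of all these paths start at $h_i$. Prefix each with $s,f$, using a feeder $f$ of its own, and concatenate the resulting closed walks. This makes $Q$ visits to non-hubs and $2F$ visits to hubs.

(ii)$\Rightarrow$(iii). The length of a closed walk is its number of visits. Each visit to a feeder is preceded by a visit to $s$ and followed by a visit to some $h_i$. So there are at least $2F$ visits to hubs, which leaves at most $Q$ visits for the $Q$ non-hubs.

(iii)$\Rightarrow$(i). The only neighbors of $v_q$ are $u_q$ and $w_q$, and each of them is visited once. So block $q$ is traversed either \emph{forward}, as $u_q,v_q,w_q$, or \emph{backward}, as $w_q,v_q,u_q$. Let $q<L_j$. The out-neighbors of $w_q$ are $v_q$ and $u_{q+1}$, so the arc $(w_q,u_{q+1})$ is used if and only if block $q$ is forward. The in-neighbors of $u_{q+1}$ are $v_{q+1}$ and $w_q$, so the same arc is used if and only if block $q+1$ is forward. Hence all blocks of a column have the same direction.

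Put $\xi_j=1$ if the blocks of column $j$ are backward, and $\xi_j=0$ otherwise. A forward column is entered once from $h_0$ and never from another hub. A backward column is entered $a_{ij}$ times from $h_i$, for each $i\ge1$, and never from $h_0$. Each $h_i$ is entered exactly $\rho_i$ times, once from each of its feeders, and it is left equally often. Thus $A\xi=\rho$, and $\xi$ has $p-t$ zeros.
\end{proof}

We use two sources of hard programs.

\paragraph{Programs from Cliques.}
In the \Wone-hard \textsc{Multicolored Clique} problem~\cite{Cygan}, the vertices are partitioned into classes $V_1,\dots,V_g$, and we seek a clique with one vertex in each class. Number the vertices of each class by $1,\dots,N$; we may assume $N\ge2$ and that there is an edge between any two classes. Create a column for every vertex and for every edge between different classes, and put $t=g+\binom g2$.

For every class, add a row with entry~$1$ on its vertices and right-hand side~$1$. For every pair of classes, do the same for the edges between them. For every ordered pair $(i,j)$ of distinct classes, add two rows with right-hand side $N+1$. In the first, vertex number $z$ of $V_i$ has entry $z$, and an edge from this vertex to $V_j$ has entry $N+1-z$. In the second, these two values are exchanged. All other entries are zero, and there are $m=O(g^2)$ rows.

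\begin{lemma}\label{lem:clique}
If there is a multicolored clique, this program is feasible. Conversely, if $A\xi\ge\rho$ for some $\xi\in\{0,1\}^p$ with at most $t$ ones, then there is a multicolored clique.
\end{lemma}
\begin{proof}
The vertices and edges of a clique give a feasible $\xi$. Conversely, the first $t$ rows force $\xi$ to select exactly one vertex per class and one edge per pair of classes. Suppose the vertex selected in $V_i$ has number $z$, and the edge selected between $V_i$ and $V_j$ ends at number $z'$ in $V_i$. The two rows for $(i,j)$ give $z\ge z'$ and $z'\ge z$.
\end{proof}

\paragraph{Programs from Formulas.}
In \textsc{Positive 1-in-3-SAT} we are given $N$ clauses of three distinct variables each. We seek a $0/1$ assignment $\eta$ in which every clause has exactly one true variable. The standard reduction from \textsc{3-SAT}~\cite{Schaefer} has linear size. By the sparsification lemma~\cite{IPZ}, ETH therefore gives an $\varepsilon>0$ for which the problem has no $2^{\varepsilon N}N^{O(1)}$ time algorithm.

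Fix a constant $k$, assume $N>k$, and put $\ell=\lceil N/k\rceil$. Divide the clauses into $k$ nonempty groups of size at most $\ell$, and call the clauses of group $i$ $C_{i,0},C_{i,1},\dots$. By the uniqueness of base-$4$ expansions, $\eta$ is satisfying if and only if
\begin{equation}\label{eq:groups}
\sum_z\ \sum_{j\in C_{i,z}}4^z\eta_j=\sum_z4^z\qquad(i=1,\dots,k),
\end{equation}
where $z$ runs over the clause indices of group $i$. Whenever we turn such a system into a program, we try all values $t<p$. The all-ones vector is never a solution.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
(a) The graph $G$ has distance at most $m+2$ to disjoint paths. Lemmas~\ref{lem:gadget} and~\ref{lem:clique} therefore give \Wone-hardness. The system~\eqref{eq:groups} gives graphs with distance at most $k+2$ and $O(kN4^\ell)$ vertices. An $f(k)n^{o(k)}$ time algorithm, used with a large enough constant $k$, would decide the formula in $2^{\varepsilon N}N^{O(1)}$ time.

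(b) We turn $G$ into a graph of polynomial size, maximum degree~$3$ and pathwidth $O(m)$. Both statements then follow as in~(a). Order the non-hub vertices so that each column path appears consecutively and in its natural order. No arc connects two hubs. Replace each hub by a directed cycle that has one vertex for each arc at the hub, in the order of the other ends of these arcs. Let $Z$ be the total number of cycle vertices, and put $\Lambda=4FZ+1$. Replace each non-hub vertex by a directed path on $\Lambda$ vertices. Its incoming arcs go to the first vertex of this path, and its outgoing arcs leave from the last. Set the budget to $Q\Lambda+4FZ$.

Non-hub vertices of $G$ have in-degree and out-degree at most~$2$, so the new maximum degree is~$3$. To get a path decomposition of width $O(m)$, sweep through the non-hub vertices in order. Keep in the bag the first and the most recent vertex of every cycle, the ends of the current and the previous path, and $O(1)$ vertices being processed.

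If the program is feasible, take the walk from the proof of Lemma~\ref{lem:gadget}. Replace each of its $2F$ hub visits by a full turn around the cycle, followed by the way to the required exit. This visits all vertices and meets the budget. Conversely, a walk that visits all vertices traverses each of the $Q$ long paths completely. If it meets the budget, it traverses none of them twice. Contracting the paths and cycles then gives a walk as in Lemma~\ref{lem:gadget}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
(a) We remove the large coefficients from~\eqref{eq:groups} while keeping the treedepth logarithmic.

\step{Doubling Chains.}
For every variable $j$ of the formula and every $q=0,\dots,2\ell-2$, introduce $2^q$ binary variables, and denote their sum by $\sigma_{j,q}$. Add the \emph{chain rows}
\[
2\sigma_{j,q}+\sigma_{j,q+1}=2^{q+1}\qquad(0\le q<2\ell-2).
\]
They imply $\sigma_{j,q+2}=4\sigma_{j,q}$, and so $\sigma_{j,2z}=4^z\sigma_{j,0}$. They can be satisfied for either value of $\sigma_{j,0}\in\{0,1\}$, with every $\sigma_{j,q}$ equal to $0$ or $2^q$. Add also the $k$ rows~\eqref{eq:groups}, with $4^z\eta_j$ replaced by $\sigma_{j,2z}$. The system has a binary solution if and only if the formula is satisfiable. Every column is nonzero and has sum at most $k+3$. The graph $G$ built from it has $n=O(kN4^\ell)$ vertices.

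\step{Treedepth.}
Delete $s$, $h_0$, and the $k$ hubs of the rows~\eqref{eq:groups}. For each $j$, the hubs of its chain rows form a sequence of length less than $2\ell$. Each column path or feeder is adjacent to at most two of the remaining hubs, and these are consecutive in one such sequence. Recursively deleting the middle hub of each sequence takes $\lceil\log2\ell\rceil$ levels. What remains are paths on at most $3(k+3)$ vertices. Hence the treedepth is at most $\log N+4k+13$.

\step{The Lower Bound.}
Suppose an algorithm runs in $2^{f(d)}n^c$ time, where $f(d)=o(2^d)$. We may assume that $f$ is nondecreasing. For every fixed $k$ we have $f(\log N+4k+13)=o(N)$. Trying all $t$, we decide the formula in time
\[
2^{o(N)}\cdot2^{2(c+1)N/k}\cdot N^{O(1)}.
\]
For $k>2(c+1)/\varepsilon$ this contradicts ETH.

(b) Knop, Pilipczuk and Wrochna~\cite{KPW} proved the following. Unless ETH fails, one cannot decide in $2^{o(m\log m)}(p+\norm\rho_\infty)^{O(1)}$ time whether $A\xi=\rho$ has a solution $\xi\in\N^p$, for $A\in\{0,1\}^{m\times p}$ and $\rho\in\N^m$. Given such a system, delete each row with $\rho_i=0$ together with the columns that meet it, and delete all zero columns. Repeat each remaining column $\norm\rho_\infty+1$ times, so that it suffices to look for binary solutions that are not all-ones, and try all $t$. The resulting graphs have polynomial size. They have at most $m+2$ hubs, and their column paths have at most $3m$ vertices. So their vertex integrity is $O(m)$.
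\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
If $\mathcal C$ has treedepth at most $c$, then a graph at distance $k$ from $\mathcal C$ has treedepth at most $k+c$, and Theorem~\ref{thm:td} applies.

Otherwise the graphs in $\mathcal C$ contain arbitrarily long paths, since a depth-first search tree is an elimination tree. Galvin, Rival and Sands~\cite{GRS} showed that a graph with a sufficiently long path contains an induced path on $q$ vertices or a subgraph $K_{q,q}$. By Ramsey's theorem, $\mathcal C$ thus contains all paths, all complete graphs, or all complete bipartite graphs. In the first case it contains all disjoint unions of paths, and Theorem~\ref{thm:paths}(a) applies. In the other two cases \DTSP{} is \textsf{NP}-hard already at distance zero. To see this, reduce from \textsc{Hamiltonian Cycle} in general or bipartite graphs, with weight~$1$ on edges, weight~$2$ on non-edges, and budget $n$.
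\end{proof}

\section{\Wone-hardness of \DsTSP{} with Respect to Distance to Treedepth 3}

In this section we prove Theorem~\ref{thm:subset}. The idea is that entering a single non-waypoint opens a cheap way to visit many waypoints.

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Start from the program $(A,\rho,t)$ of Lemma~\ref{lem:clique}, and put $K=t+1$. We have $\sum_ja_{ij}\ge\rho_i$ for all $i$, or else there is no clique.

\step{The Construction.}
Create hubs $s,h_0,\dots,h_m$ and feeders as in Section~\ref{sec:lower}. This time $h_0$ has $p$ feeders, and $h_i$ has $\varphi_i=K(\sum_ja_{ij}-\rho_i)$ feeders for $i\ge1$. For column $j$, create a vertex $z_j$, one \emph{pair} with label $0$, and $Ka_{ij}$ pairs with label $i$ for each $i\ge1$. A pair with label $i$ in column $j$ has two vertices $u,v$ and the arcs
\[
u\rightleftarrows v,\qquad h_i\to u,\qquad v\to s,\qquad z_j\to v,\qquad u\to z_j .
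\]
The waypoints are the feeders and the vertices of the pairs. All weights are~$1$. With $\Pi$ pairs and $F$ feeders, the budget is $3\Pi+2F+t$. Deleting the hubs and then the vertices $z_j$ leaves components with at most two vertices. So the distance to treedepth~$3$ is at most $m+2$.

\step{From a Clique to a Walk.}
Let $A\xi=\rho$, where $\xi$ has $t$ ones. If $\xi_j=0$, cover each pair of column $j$ by the path $h_i,u,v,s$. If $\xi_j=1$, cover its pair with label $0$ by $h_0,u,z_j,v,s$, and insert the cycle $z_j,v,u,z_j$ for each of its other pairs. Each hub $h_i$ is left exactly as many times as it has feeders. So we can use every feeder once to combine these pieces into a closed walk of length $3\Pi+t+2F$.

\step{From a Walk to a Clique.}
Consider a walk within the budget that visits all waypoints. Every arc is incident with exactly one feeder or pair, and we charge its traversals to that feeder or pair. A feeder is charged~$2$ per visit. A pair is charged at least~$3$, because both of its vertices are entered and the pair is left. If it is charged exactly~$3$, it is traversed once, either as $h_i,u,v,s$ or as $z_j,v,u,z_j$. By the budget, at most $t$ pairs are charged more than~$3$, and there are at most $t/2$ repeated visits to feeders.

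Let $J$ be the set of columns $j$ for which $z_j$ is visited. The walk visits $s$, so for each $j\in J$ some pair of column $j$ is charged more than~$3$; otherwise $z_j$ would not be joined to $s$. Hence $|J|\le t$. In a column outside $J$, every pair with label $i$ must be entered from $h_i$. Therefore, for $i\ge1$,
\[
K\sum_{j\notin J}a_{ij}\le\varphi_i+\frac t2,
\qquad\text{that is,}\qquad
K\Bigl(\rho_i-\sum_{j\in J}a_{ij}\Bigr)\le\frac t2<K .
\]
It follows that $\sum_{j\in J}a_{ij}\ge\rho_i$ for all $i\ge1$, and Lemma~\ref{lem:clique} gives a clique.
\end{proof}

\section{Conclusions and Open Problems}

Among distance parameters, \DTSP{} is tractable exactly for the classes of bounded treedepth, unless $\FPT=\Wone$. Under ETH its dependence on the treedepth $d$ is $2^{\Theta(2^d)}$. For \DsTSP{} and \DWRP{}, the boundary lies between the distances to treedepth~$2$ and to treedepth~$3$.

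Bla\v{z}ej et al.~\cite{BFFRS} also asked about digraphs that become acyclic after deleting one vertex or one arc. There, even \DWRP{} is solvable in polynomial time. All directed cycles share a vertex, so every nonnegative circulation has connected support. It suffices to compute an integral minimum-cost circulation that sends at least one unit through each waypoint. We do not know what happens when two deleted vertices are needed.

We have not determined the optimal dependence on vertex integrity. It lies between $2^{\Omega(k\log k)}$, assuming ETH, and $2^{O(k^2\log k)}$. By Lemma~\ref{lem:gadget}, a faster algorithm would also apply to binary programs with $k$ rows and $0/1$ coefficients. For those, our upper bound coincides with that of Eisenbrand and Weismantel~\cite{EW}; see also~\cite{RW}. Chen, Mao and Zhang~\cite{CMZ} recently solved bounded integer programs in a time in which the exponent of the largest coefficient is linear in the number of rows. It would be interesting to know whether their methods lead to a $k^{O(k)}n^{O(1)}$ time algorithm for \DWRP.

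\end{document}
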